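\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\xb}{x_{Bj}}
\newcommand{\zb}{\bar z}
\newcommand{\Qb}{\bar Q}
\newcommand{\rt}{\mathbf r}
\newcommand{\kt}{\mathbf k}
\newcommand{\lp}{\mathbf l}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\nn}{\nonumber}

\title{The complete next-to-eikonal correction\\ to the DIS structure functions at one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the complete next-to-eikonal (NEik) correction to the unpolarized DIS structure functions at one loop, to all orders in quark and gluon background fields of finite width and for any nonzero quark mass. Existing shockwave calculations of $F_T$ leave rapidity and UV divergences and an undetermined remainder, and the terms they obtain cancel between quarks and antiquarks. We remove both divergences by matching the shockwave expansion onto the light-cone expansion at fixed Ioffe time. The result is finite, scheme independent and nonzero. It is the sum of a Klein--Nishina term, a Breit--Wheeler term, and a multiple scattering term given by the imaginary parts of the NEik dipole operators. At fixed energy, the NEik correction to the transverse cross section does not depend on $Q^2$. The first correction to $F_L$ is of order $\xb^2\ln\xb$, and we give its coefficient. Each term of the result is checked in a case that can be solved without the shockwave expansion.
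\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Deep inelastic scattering (DIS) on a dense target at small $\xb$ is described in the Color Glass Condensate (CGC) \cite{Gelis} by the dipole formula \cite{NZ}. The photon splits into a quark--antiquark pair, and the pair crosses the target at fixed transverse positions. This eikonal picture is the first term of an expansion in inverse powers of the energy. The next term, called next-to-eikonal (NEik), is of interest at the moderate energies of the Electron--Ion Collider.

Parton propagators are known at NEik accuracy \cite{Chirilli18,ABCT}, and the evolution of NEik operators has been studied in detail, mostly for helicity \cite{KPS,Chirilli21}. For unpolarized inclusive DIS, the tree-level contribution of the quark background field was obtained in \cite{ABM}. Altinoluk, Beuf, Favrel and Fucilla \cite{ABFF} then computed the next-to-leading order (NLO) diagrams in which the pair is created before the target and annihilates after it. Their result for $F_L$ is finite. Their result for $F_T$ has rapidity and ultraviolet (UV) divergences, and it contains a finite remainder of the subtraction which is left undetermined (see also \cite{ABFFproc}). Chirilli \cite{Chirilli26a} showed that these NEik terms cancel by charge conjugation when $\xb$ is set to zero in the operators. He also stressed that this zero is not the small-$\xb$ limit of the physical result. The double-logarithmic evolution of the quark operators is discussed in \cite{Chirilli26b,MSTT}. The dipole formula has been matched to collinear factorization at eikonal accuracy in \cite{BHKPP}, and an interpolation between the two for gluon exchange is given in \cite{BMT}. To our knowledge, the term of order $\xb$ in the one-loop $F_T$ has not been determined.

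In this work we determine it, in the set-up of \cite{ABFF}. The result is Eq.~\eqref{eq:main}. It contains no regulator, no factorization scale and no unknown constant. It comes entirely from pairs whose lifetime is comparable to the width of the target, either because one parton is slow or because the transverse momentum is large. The shockwave expansion fails for these pairs. Their contribution can nevertheless be written in terms of the background parton distribution functions (PDFs) and of the \emph{imaginary} parts of the operators whose real parts appear in \cite{ABFF}. We also obtain a formula, Eq.~\eqref{eq:uniform}, which holds at leading twist for all $\xb$ and at NEik accuracy for all $Q^2$.

The method is to hold fixed the light-cone time between the two photon vertices, that is, the Ioffe time \cite{Ioffe,BGM}. It draws on several earlier ideas. Lifetime constraints are familiar from small-$x$ evolution \cite{Beuf14,IMMST,KPS}. Large Ioffe times were studied with the eikonal shockwave expansion in \cite{Chirilli23}. Balitsky \cite{Balitsky06} used the light-cone expansion to fix the contribution of a quark loop inside the shockwave. We take as inputs the shockwave amplitudes of \cite{ABFF} and the one-loop light-cone operator product expansion (OPE). Neglected terms are estimated by power counting.

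In Section~\ref{sec:setup} we state the set-up and the known shockwave results. Section~\ref{sec:ioffe} contains the matching and the removal of the divergences. In Section~\ref{sec:LT} we expand the leading-twist contribution at small $\xb$ and give the total result. Section~\ref{sec:checks} presents three independent checks, and Section~\ref{sec:summary} a summary and outlook. Appendices~\ref{app:formulas} and~\ref{app:overlap} contain integrals and a test of the matching.

\section{CGC beyond eikonal accuracy and the background operators}
\label{sec:setup}

We follow the conventions of \cite{ABFF}. The photon has a large $q^+$ and no transverse momentum, and the target has a large $p_t^-$. We write
\begin{equation}
W^2=2q^+p_t^-\,,\qquad \xb=\frac{Q^2}{W^2}\,,\qquad a=\frac{\alpha_s}{2\pi}\,,\qquad
\sigma_{T,L}=\frac{4\pi^2\alpha_{\rm em}}{Q^2}\,F_{T,L}\,.
\end{equation}
Until Section~\ref{sec:total} we consider one flavor, of mass $m$ and unit charge.

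The target is described by classical background fields $A^\mu$ and $\Psi$, respectively commuting and anticommuting, which obey their equations of motion. They are smooth, localized in the transverse plane, and vanish for $|x^+|>L^+/2$. The boost-invariant width is $\nu_L=p_t^-L^+$. We work at one loop and to all orders in the background. The limit studied is $W^2\to\infty$ at fixed $Q^2$, fixed $m>0$ and fixed target. The symbol NNEik stands for terms of order $\xb^2$, up to powers of $\ln\xb$.

The eikonal interaction is described by
\begin{equation}
D(r)=\frac{1}{4\pi^3}\int d^2\mathbf b\;\Big\langle{\rm Tr_c}\big[1-\mathcal U_F(\mathbf b+\rt)\,\mathcal U_F^\dagger(\mathbf b)\big]\Big\rangle\,,
\end{equation}
where $\mathcal U_F$ is the infinite fundamental Wilson line. Let $[x^+,y^+]$ and $[x^+,y^+]_A$ be the fundamental and adjoint Wilson lines at the transverse origin, and let $\mathcal F_j=t\cdot\mathcal F_j^{\;-}$. The NEik operators of \cite{ABFF} are
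\begin{align}
f_q(r)&=\int_0^\infty\!\frac{dz^+}{2\pi}\,\langle p_t|\overline\Psi(z^+)\gamma^-t^a[z^+,\infty]\,\mathcal U_F(\rt)\,[-\infty,0]\,t^b\Psi(0)\,[0,z^+]_A^{ba}|p_t\rangle\,,\nn\\
f_{\bar q}(r)&=\int_0^\infty\!\frac{dz^+}{2\pi}\,\langle p_t|{\rm Tr_{D,c}}\big\{[\infty,z^+]\,t^a\Psi(z^+)[z^+,0]_A^{ab}\,\overline\Psi(0)\,t^b\gamma^-[0,-\infty]\,\mathcal U_F^\dagger(\rt)\big\}|p_t\rangle\,,\nn\\
G_q(r)&=-i\int_0^\infty\!\frac{dz^+}{\pi}\,z^+\langle p_t|{\rm Tr_c}\big\{\mathcal U_F(\rt)[-\infty,0]\mathcal F_j(0)[0,z^+]\mathcal F_j(z^+)[z^+,\infty]\big\}|p_t\rangle\,,\nn\\
G_{\bar q}(r)&=-i\int_0^\infty\!\frac{dz^+}{\pi}\,z^+\langle p_t|{\rm Tr_c}\big\{\mathcal U_F^\dagger(\rt)[\infty,z^+]\mathcal F_j(z^+)[z^+,0]\mathcal F_j(0)[0,-\infty]\big\}|p_t\rangle\,,
\label{eq:ops}
\end{align}
with all field insertions at the transverse origin. A forward matrix element equals $2p_t^-\int dx^+d^2\mathbf b$ of the background average of the translated operator. An average over the direction of $\rt$ is always understood, so that $D$ is real. We define
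\begin{equation}
\Omega_q=f_q+G_q\,,\qquad \Omega_{\bar q}=f_{\bar q}+G_{\bar q}\,,\qquad \Omega=\Omega_q+\Omega_{\bar q}\,,\qquad \delta\Omega(r)=\Omega(r)-\Omega(0)\,.
\end{equation}
These functions are bounded, and $D$ and $\delta\Omega$ are $O(r^2)$ at small $r$.

The background PDFs are
\begin{align}
q(y)&=\int\frac{dz^+}{2\pi}\,e^{-iyp_t^-z^+}\langle p_t|\overline\Psi(z^+)\frac{\gamma^-}{2}[z^+,0]\Psi(0)|p_t\rangle\,,\label{eq:qdef}\\
\mathcal G(y)\equiv y\,g(y)&=\frac1{p_t^-}\int\frac{dz^+}{2\pi}\,e^{-iyp_t^-z^+}\langle p_t|\mathcal F_j^{\;-a}(0)[0,z^+]_A^{ab}\mathcal F_j^{\;-b}(z^+)|p_t\rangle\,.
\end{align}
Both are smooth on the whole real line and decrease rapidly. The antiquark PDF is $\bar q(y)=-q(-y)$, and $\mathcal G$ is even. Hence the combinations
\begin{equation}
\Sigma(y)=q(y)+\bar q(y)\,,\qquad \hat g(y)=\frac{\mathcal G(y)-\mathcal G(0)}{y}
\label{eq:odd}
\end{equation}
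are odd and vanish at $y=0$.

At $r=0$ the operators in $f_q$ and $G_q$ reduce to those in the PDFs. Using $\int_0^\infty d\nu\,\nu^n e^{iy\nu}=[i/(y+i0)]^{n+1}$ for $n=0,1$, one finds
\begin{equation}
f_q(0)=\frac{iC_F}{\pi}\int\frac{dy\;q(y)}{y+i0}\,,\qquad G_q(0)=\frac{iT_R}{\pi}\int\frac{dy\;\mathcal G(y)}{(y+i0)^2}\,,
\end{equation}
with $T_R=1/2$. Their imaginary parts are
\begin{equation}
\pi\im f_q(0)=C_F\int_0^\infty\frac{dy}{y}\,\Sigma(y)\,,\qquad
\pi\im G_q(0)=2T_R\int_0^\infty\frac{dy}{y}\,\hat g(y)\,.
\label{eq:moments}
\end{equation}

The results of \cite{ABFF}, added to the dipole formula, can be written for $\lambda=T,L$ as
\begin{equation}
\frac{F_\lambda}{\xb}\bigg|_{\rm shock}=\delta_{\lambda T}\,\Sigma(0)+\re\int_0^1dz\int\frac{d^2\rt}{\pi}\,w_\lambda(z,r)\Big[W^2D(r)+\frac az\,\Omega(r)\Big]\,,
\label{eq:shock}
\end{equation}
where $\zb=1-z$, $\Qb^2=z\zb Q^2+m^2$, and
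\begin{equation}
w_T=(1-2z\zb)\,\Qb^2K_1^2(\Qb r)+m^2K_0^2(\Qb r)\,,\qquad w_L=4Q^2z^2\zb^2K_0^2(\Qb r)\,.
\end{equation}
The term with $D$ is the dipole formula, which we call $F_\lambda^{\rm dip}(Q^2)$. In the term with $\Omega$, $z$ is the momentum fraction of the line that carries the NEik insertion. For $\lambda=T$ this term diverges at $z\to0$ and at $r\to0$. The expression under the real part is the complex forward amplitude computed in \cite{ABFF}, and we will need its imaginary part as well.

Taking the complex conjugate of the first and third lines of Eq.~\eqref{eq:ops}, and anticommuting the quark fields, gives
\begin{equation}
f_{\bar q}=-f_q^*\,,\qquad G_{\bar q}=-G_q^*\,,\qquad\text{so that}\qquad \Omega(r)=2i\im\Omega_q(r)\,.
\label{eq:crossing}
\end{equation}
Together with $\Sigma(0)=0$, this is the cancellation found in \cite{Chirilli26a}. It says that the NEik integrand in Eq.~\eqref{eq:shock} is purely imaginary. It does not determine the NEik cross section, because the integral diverges at boundaries where the expansion is not valid.

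\section{NEik DIS cross section at fixed Ioffe time}
\label{sec:ioffe}

Let $x_1^+<x_2^+$ be the light-cone times of the two photon vertices, and let $\nu=p_t^-(x_2^+-x_1^+)$. At fixed $q^+$, the virtuality enters the forward amplitude in two places only. One is the phase $e^{iq^-(x_2^+-x_1^+)}=e^{-i\xb\nu}$. The other is the factor $Q/q^+$ in the longitudinal polarization vector. Therefore
\begin{equation}
F_T=\xb\re\int_0^\infty d\nu\,e^{-i\xb\nu}\,\Phi_T(\nu,W^2)\,,\qquad
F_L=\xb^2\re\int_0^\infty d\nu\,e^{-i\xb\nu}\,\Phi_L(\nu,W^2)\,,
\label{eq:ioffe}
\end{equation}
with $\Phi_\lambda$ independent of $Q^2$. We study $\Phi_\lambda$ in two overlapping ranges of $\nu$.

\subsection{Large Ioffe times: shockwave expansion}
\label{sec:large}

The Bessel functions in Eq.~\eqref{eq:shock} come from two energy denominators, $1/(\kt_i^2+\Qb^2)$ and $1/(\kt_f^2+\Qb^2)$, produced by the integrations over $x_1^+<0$ and $x_2^+>0$. We undo these integrations:
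\begin{equation}
\frac{1}{(\kt_i^2+\Qb^2)(\kt_f^2+\Qb^2)}=\int s\,ds\int_0^1d\alpha\;e^{-s(\bar\alpha\kt_i^2+\alpha\kt_f^2+\Qb^2)}\,,\qquad
s=\frac{s_0}{z\zb}\,,\quad s_0=\frac{i\nu}{W^2}\,.
\label{eq:schwinger}
\end{equation}
Here $\alpha=1-\bar\alpha=x_2^+/(x_2^+-x_1^+)$, and $s\Qb^2=i\xb\nu+m^2s$. The transverse integrals are now Gaussian. For any function $\phi(r)$ they give (see Appendix~\ref{app:formulas})
\begin{equation}
\int\frac{d^2\rt}{\pi}K_0^2(\Qb r)\,\phi=\int ds\,e^{-s\Qb^2}\phi^{[0]}(s)\,,\qquad
\int\frac{d^2\rt}{\pi}\Qb^2K_1^2(\Qb r)\,\phi=\int\frac{ds}{s}\,e^{-s\Qb^2}\phi^{[1]}(s)\,.
\label{eq:bessel}
\end{equation}
The linear maps $\phi\mapsto\phi^{[n]}$ are defined on plane waves by
\begin{equation}
\big(e^{i\lp\cdot\rt}\big)^{[n]}(s)=\int_0^1d\alpha\,\big(1-n\,\alpha\bar\alpha s\,\lp^2\big)\,e^{-\alpha\bar\alpha s\,\lp^2}\,,\qquad n=0,1\,.
\label{eq:smear}
\end{equation}
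Thus $\phi^{[n]}(s)$ is analytic for $\re s>0$, and equals $\phi(0)+O(s)$ at small $s$.

The parameter of the shockwave expansion is the phase acquired while crossing the target,
\begin{equation}
\frac{L^+(\kt^2+m^2)}{2z\zb q^+}=\frac{\nu_L}{\nu}\,|s|\,(\kt^2+m^2)\,.
\end{equation}
It is of order one in two regions. In the \emph{slow} region, $\kt$ is fixed and $z\zb\sim\nu_L(\kt^2+m^2)/W^2$. In the \emph{hard} region, $z$ is fixed and $\kt^2\sim W^2/\nu_L$. For $\nu\gg\nu_L$, both regions and those between them have $|s|(\kt^2+m^2)\gg1$. They are then removed by the oscillation of the exponential in Eq.~\eqref{eq:schwinger}. A smooth background cannot compensate this oscillation, since it keeps $\kt_f-\kt_i$ bounded. At fixed $\nu\gg\nu_L$ we may therefore expand under the integrals:
\begin{equation}
\Phi_T=\frac1\nu\sum_{n\ge0}W^{2-2n}\,h_T^{(n)}(s_0)\,,\qquad \Phi_L=i\sum_{n\ge0}W^{2-2n}\,h_L^{(n)}(s_0)\,.
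\label{eq:series}
\end{equation}
From Eqs.~\eqref{eq:shock} and~\eqref{eq:bessel}, the eikonal terms are
\begin{equation}
h_T^{(0)}=\int_0^1dz\,e^{-m^2s}\big[(1-2z\zb)D^{[1]}+m^2s\,D^{[0]}\big]\,,\qquad
h_L^{(0)}=4\int_0^1dz\,z\zb\,e^{-m^2s}D^{[0]}\,.
\label{eq:h0}
\end{equation}
The NEik terms $h_\lambda^{(1)}$ follow from the replacement $D\to a\,\Omega/z$.

For this last statement we must check that the NEik terms which vanish in \cite{ABFF} after integration over $\nu$ also vanish at fixed $\nu$. There are two kinds.
\begin{itemize}
\item The first kind is proportional to $\kt_i+\kt_f$, to $\kt_i\times\kt_f$, or, beyond the static approximation, to $\delta'(k_f^+-k_i^+)$. These factors are odd under the exchange $\kt_i\leftrightarrow-\kt_f$, $k_i^+\leftrightarrow k_f^+$, $\alpha\leftrightarrow\bar\alpha$. The rest of the integrand is even, and the exchange preserves $\nu$.
\item The second kind has a photon vertex inside the target. This restricts $\alpha$ to a range of size $\nu_L/\nu$ and costs one order in the expansion. The remaining interaction must then be eikonal. The pair has zero size at the target, so the Wilson lines cancel. Indeed, the $\alpha$ integrand of $D^{[n]}$ tends to $D(0)=0$ at both endpoints. Diagrams in which a photon couples directly to $\Psi$ have such a vertex and two insertions of $\Psi$, so they start at $n=2$.
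\end{itemize}

We now need $h_\lambda^{(1)}$ at small $s_0$. Symmetrizing $1/z\to1/(2z\zb)$ and changing variables from $z$ to $s$ gives
\begin{equation}
h_T^{(1)}(s_0)=a\int_{4s_0}^\infty\frac{ds}{s}\,\frac{e^{-m^2s}}{\sqrt{1-4s_0/s}}\Big[\Big(1-\frac{2s_0}{s}\Big)\Omega^{[1]}(s)+m^2s\,\Omega^{[0]}(s)\Big]\,.
\label{eq:h1}
\end{equation}
The contour can be taken parallel to the positive real axis, where the integral converges exponentially. At fixed Ioffe time there is thus neither a rapidity nor a UV divergence. Both divergences of Eq.~\eqref{eq:shock} come from using Eq.~\eqref{eq:series} down to $\nu=0$.

In Eq.~\eqref{eq:h1} we write $\Omega=\delta\Omega+\Omega(0)$. Since $\delta\Omega^{[n]}=O(s)$, we can set $s_0=0$ in the first part. By Eq.~\eqref{eq:bessel} at $\Qb=m$, this part becomes $aH$, with
\begin{equation}
H=\int\frac{d^2\rt}{\pi}\,w_0(r)\,\delta\Omega(r)\,,\qquad w_0(r)=m^2\big[K_0^2(mr)+K_1^2(mr)\big]\,.
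\label{eq:H}
\end{equation}
We denote by $H_q$ the same integral with $\Omega\to\Omega_q$. For the constant part, we split the integral at a point $S$ with $|s_0|\ll S\ll1/m^2$. The lower range gives $\ln(S/s_0)-1$, and the upper range gives $1-\ln(m^2Se^{\gamma_E})$. Hence, up to $O(s_0\ln s_0)$,
\begin{equation}
h_T^{(1)}=a\big[H-\Omega(0)\ln(m^2s_0e^{\gamma_E})\big]\,,\qquad h_L^{(1)}=2a\,\Omega(0)\,.
\label{eq:h1LT}
\end{equation}

In the same way, $h_\lambda^{(0)}$ is of order $s_0$ up to a logarithm. Each further order in Eq.~\eqref{eq:series} brings at most one factor $1/(z\zb)=s/s_0$, accompanied by at most one factor $\kt^2\sim1/s$. It follows that
\begin{equation}
h_\lambda^{(n)}=s_0^{1-n}\times(\text{polynomial in }\ln s_0)+\delta h_\lambda^{(n)}\,,\qquad \delta h_\lambda^{(n)}=O(s_0^{2-n})\ \text{up to logarithms}.
\label{eq:scaling}
\end{equation}
The first term contributes to Eq.~\eqref{eq:series} with the factor $(W^2s_0)^{1-n}=(i\nu)^{1-n}$. The series is therefore an expansion in $\nu_L/\nu$ which remains valid when $W^2\to\infty$ at fixed $\nu$.

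\subsection{Finite Ioffe times: light-cone expansion}

When $W^2\to\infty$ at fixed $\nu$, the squared separation of the two currents is of order $\nu/W^2$. This is the Bjorken limit, and the light-cone OPE \cite{BB} applies whatever the strength of the background. It gives
\begin{equation}
\Phi_\lambda(\nu,W^2)=\Phi_\lambda^{\rm LT}(\nu,W^2)+O(W^{-2})
\label{eq:OPE}
\end{equation}
up to logarithms, where the leading-twist term depends on $W^2$ only through $\ln W^2$. Equation~\eqref{eq:OPE} covers all one-loop diagrams, including those with both vertices inside the target.

Inserted in Eq.~\eqref{eq:ioffe}, $\Phi_\lambda^{\rm LT}$ gives the collinear factorization formula
\begin{equation}
\frac{F_\lambda^{\rm coll}}{\xb}=\delta_{\lambda T}\,\Sigma^{\MS}(\xb,\mu)+a\int_{\xb}^\infty\frac{dy}{y}\Big[C_F\,c_\lambda^q\Big(\frac{\xb}{y}\Big)\Sigma(y)+2T_R\,c_\lambda^g\Big(\frac{\xb}{y}\Big)g(y)\Big]\,.
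\label{eq:coll}
\end{equation}
Here $\Sigma^{\MS}$ is the renormalized quark plus antiquark PDF built from the full fields, evaluated to one loop in the background. It keeps its exact dependence on $m$, whereas the coefficient functions are massless \cite{Collins}. With $\ell=\ln(Q^2/\mu^2)$ and $\bar\xi=1-\xi$, they are \cite{BBDM}
\begin{align}
c_T^q(\xi)&=\Big[\frac{1+\xi^2}{\bar\xi}\Big(\ell+\ln\frac{\bar\xi}{\xi}-\frac34\Big)+\frac{9+5\xi}{4}\Big]_+-2\xi\,,& c_L^q(\xi)&=2\xi\,,\nn\\
c_T^g(\xi)&=(\xi^2+\bar\xi^2)\Big(\ell+\ln\frac{\bar\xi}{\xi}\Big)-1+4\xi\bar\xi\,,& c_L^g(\xi)&=4\xi\bar\xi\,.
\label{eq:coeff}
\end{align}
We use Eq.~\eqref{eq:coll} as the definition of $F_\lambda^{\rm coll}$ for every $Q^2$. We do not assume that $Q^2$ is large.

\subsection{Removal of the divergences and extraction of the finite terms}
\label{sec:matching}

Consider the difference $R_\lambda=\Phi_\lambda-\Phi_\lambda^{\rm LT}$, and split the integral \eqref{eq:ioffe} at a point $\nu_0\gg\nu_L$ independent of $W^2$. In this paragraph all estimates are up to logarithms. For $\nu<\nu_0$, Eq.~\eqref{eq:OPE} gives $R_\lambda=O(W^{-2})$. For $\nu>\nu_0$, $R_\lambda$ is the series \eqref{eq:series} with $h^{(n)}_\lambda$ replaced by $\delta h^{(n)}_\lambda$. By Eq.~\eqref{eq:scaling}, the $n$-th term of $R_T$ is of order $\nu^{1-n}/W^2$. The phase cuts the integral off at $\nu\sim1/\xb$, so the terms with $n\ge2$ contribute $O(W^{-2})$. The terms with $n=0,1$ are integrable at $\nu=0$, and extending them to $\nu<\nu_0$ also costs $O(W^{-2})$. With the prefactor $\xb$, all these errors are NNEik. For $F_L$ the integrand has an extra factor $\xb\nu$, and the same conclusion holds.

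In the two terms that remain we use $s_0$ as integration variable, with $i\xb\nu=Q^2s_0$, and rotate it to the real axis. This gives
\begin{equation}
F_\lambda-F_\lambda^{\rm coll}=Q^2\Delta_\lambda^{(0)}(Q^2)+\xb\re\Delta_\lambda^{(1)}(Q^2)+{\rm NNEik}\,,
\label{eq:matched}
\end{equation}
where
\begin{equation}
\Delta_T^{(n)}=\int_0^\infty\frac{ds_0}{s_0}\,e^{-Q^2s_0}\,\delta h_T^{(n)}(s_0)\,,\qquad
\Delta_L^{(n)}=Q^2\int_0^\infty ds_0\,e^{-Q^2s_0}\,\delta h_L^{(n)}(s_0)\,.
\label{eq:Delta}
\end{equation}
These integrals converge and do not depend on $\xb$. The term with $\Delta_\lambda^{(0)}$ is thus purely eikonal.

To evaluate $\Delta_T^{(1)}$, note that for any $s_0$
\begin{equation}
H=\int_0^\infty\frac{dz}{z}\;e^{-m^2s}\big[\delta\Omega^{[1]}(s)+m^2s\,\delta\Omega^{[0]}(s)\big]\Big|_{s=s_0/z}\,.
\end{equation}
We subtract this from $h_T^{(1)}/a$ at equal $z$. The double integral over $z$ and $s_0$ is then absolutely convergent, and Eq.~\eqref{eq:bessel} restores the Bessel functions. The terms proportional to $\Omega(0)$ are computed in Appendix~\ref{app:formulas}. We obtain
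\begin{equation}
\Delta_\lambda^{(1)}=a\Big[\int\frac{d^2\rt}{\pi}\,\mathcal K_\lambda(r)\,\delta\Omega(r)+k_\lambda\,\Omega(0)\Big]\,,
\label{eq:Delta1}
\end{equation}
with
\begin{align}
\mathcal K_T&=\int_0^\infty\frac{dz}{z}\Big[\theta(1-z)\,w_T(z,r)-Q_z^2K_1^2(Q_zr)-m^2K_0^2(Q_zr)\Big]\,,&
\mathcal K_L&=\int_0^1\frac{dz}{z}\,w_L(z,r)\,,\nn\\
k_T&=\frac12\big(\ln^2\rho-\chi^2\big)+\frac{4\rho\chi}{\beta}\,,& k_L&=-\frac{4\rho\chi}{\beta}\,,
\label{eq:kernels}
\end{align}
and
\begin{equation}
Q_z^2=zQ^2+m^2\,,\qquad \rho=\frac{m^2}{Q^2}\,,\qquad \beta=\sqrt{1+4\rho}\,,\qquad \chi=\ln\frac{\beta+1}{\beta-1}\,.
\end{equation}
Equations~\eqref{eq:matched} and~\eqref{eq:Delta1} complete the subtraction left open in \cite{ABFF}, in terms of the ordinary $\MS$ distribution. The expression \eqref{eq:Delta1} stays finite for $m\to0$, since then $k_\lambda\to0$ and the kernels fall like $r^{-4}$.

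So far we have not used Eq.~\eqref{eq:crossing}. The integrals in Eq.~\eqref{eq:Delta1} converge and their weights are real, so it is now legitimate to use it:
\begin{equation}
\re\Delta_\lambda^{(1)}=0\,.
\label{eq:noHT}
\end{equation}
For every $Q^2$, the whole NEik correction is therefore contained in $F_\lambda^{\rm coll}$.

\section{NEik DIS cross section: leading-twist contribution}
\label{sec:LT}

It remains to expand Eq.~\eqref{eq:coll} at small $\xb$. Its first term contains the slow region, and its second term contains the hard region.

\subsection{Contribution of the one-loop quark distribution}
\label{sec:pdf}

A slow parton does not cross the target along a straight line, so its propagator is not known in a general background. We will not need it. Let $I(\nu)$ be the matrix element in Eq.~\eqref{eq:qdef} at $\nu=p_t^-z^+$, divided by $p_t^-$, with full fields and $\MS$ renormalization. Hermiticity gives $I(-\nu)=I(\nu)^*$, so that $q^{\MS}(\xb)=\pi^{-1}\re\int_0^\infty d\nu\,e^{-i\xb\nu}I(\nu)$. The relation $\bar q(y)=-q(-y)$ also holds for the full distributions \cite{Jaffe}. Hence
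\begin{equation}
\Sigma^{\MS}(\xb,\mu)=\frac2\pi\int_0^\infty d\nu\,\sin(\xb\nu)\,\im I(\nu)\,.
\label{eq:sine}
\end{equation}
Because of the sine, any bounded range of $\nu$ contributes only $O(\xb)$. The constant term at $\xb\to0^+$ is then fixed by the behavior of $I$ at large $\nu$, where the shockwave expansion applies.

This behavior can be read off from the DIS amplitude. When $q^+\to\infty$ at fixed loop momentum, the quark that absorbs the photon becomes a Wilson line. The two photon vertices, averaged over polarizations, become $\gamma^-$ in any dimension. The integrand of the bare $q(\xb)$ is therefore that of $F_T/\xb$ in the limit $z\to0$, at fixed antiquark momentum $zq^+$. This momentum is integrated from $0$ to $\infty$. Thus $0<z<\infty$ and $s=s_0/z$, and only the operator $\Omega_q$ carries the factor $1/z$. Diagrams in which a quantum gluon is attached to the Wilson line have a background field at one end of the operator. They are suppressed at large $\nu$ like the diagrams with a photon vertex inside the target.

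In the eikonal term, $(W^2/\nu)\,dz\to i\,ds/s^2$. In the NEik term, $dz/z\to ds/s$. Neither integral depends on $\nu$, so
\begin{equation}
\frac{I(\nu)}{\pi}=\frac{iA}{2}+\frac{a\,B_q}{\nu}+O(\nu^{-2})\,,
\label{eq:tail}
\end{equation}
where $A$ is a real constant, linear in $D$.

The $s$ integral in $B_q$ restores the two denominators of Eq.~\eqref{eq:schwinger}, with $\Qb=m$. In $d=2-2\epsilon$ transverse dimensions, the numerator found in \cite{ABFF} is
\begin{equation}
\Big[(1-2z\zb)\,\kt_i\!\cdot\!\kt_f+m^2-\epsilon\,(\kt_i\!\cdot\!\kt_f+m^2)\Big]\Big[f_q+\frac{G_q}{1-\epsilon}\Big]\,.
\end{equation}
At $z=0$ it gives
\begin{align}
B_q^{\rm bare}&=4\pi\mu^{2\epsilon}\int d^d\rt\int\frac{d^d\kt_i\,d^d\kt_f}{(2\pi)^{2d}}\,
\frac{e^{i\rt\cdot(\kt_i-\kt_f)}\,(\kt_i\!\cdot\!\kt_f+m^2)}{(\kt_i^2+m^2)(\kt_f^2+m^2)}\,\big[(1-\epsilon)f_q(r)+G_q(r)\big]\nn\\
&=H_q+\Gamma(\epsilon)\Big(\frac{4\pi\mu^2}{m^2}\Big)^{\epsilon}\big[(1-\epsilon)f_q(0)+G_q(0)\big]+O(\epsilon)\,.
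\end{align}
In the second line we subtracted and added back the operators at $r=0$. For the added term, the $\rt$ integral sets $\kt_i=\kt_f$. After $\MS$ subtraction,
\begin{equation}
B_q=H_q+\Omega_q(0)\ln\frac{\mu^2}{m^2}-f_q(0)\,.
\label{eq:B}
\end{equation}

We insert Eq.~\eqref{eq:tail} in Eq.~\eqref{eq:sine} and use $\int_0^\infty d\nu\,\sin(\xb\nu)/\nu=\pi/2$. This gives $\Sigma^{\MS}=A/\xb+\pi a\im B_q+O(\xb\ln\xb)$. With Eq.~\eqref{eq:moments},
\begin{align}
\Sigma^{\MS}(\xb,\mu)=\frac{A}{\xb}+\pi a\im H_q
&+a\int_0^\infty\frac{dy}{y}\Big[C_F\,\Sigma(y)\Big(\ln\frac{\mu^2}{m^2}-1\Big)+2T_R\,\hat g(y)\ln\frac{\mu^2}{m^2}\Big]\nn\\
&+O(\xb\ln\xb)\,.
\label{eq:pdf}
\end{align}
The constant term vanishes at tree level and is generated at one loop. Its origin is the usual signature phase. The Fourier transform of the $1/\nu$ tail is proportional to $\ln(1/\xb)-i\pi/2$. In the sum of quarks and antiquarks the rapidity logarithm cancels, while the phase survives.

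\subsection{Contribution of the coefficient functions}

In Eq.~\eqref{eq:coll} we write $g(y)=\mathcal G(0)/y+\hat g(y)$. The first part contributes $2T_R\,a\,\mathcal G(0)\int_0^1d\xi\,c_\lambda^g(\xi)$ to $F_\lambda^{\rm coll}$, which is independent of $\xb$. The remaining distributions $\Sigma$ and $\hat g$ are $O(y)$ at small $y$, and $O(1/y)$ at large $y$. Their convolutions are therefore dominated by $\xi=\xb/y\ll1$, where
\begin{equation}
c_T^{i}(\xi)=\ln\frac{Q^2}{\xi\mu^2}+b_i+O(\xi\ln\xi)\,,\qquad b_q=\frac32\,,\qquad b_g=-1\,.
\label{eq:smallxi}
\end{equation}
Since $Q^2/\xi=yW^2$, their contribution to $F_T^{\rm coll}/\xb$ is
\begin{equation}
a\int_0^\infty\frac{dy}{y}\Big[C_F\,\Sigma(y)\Big(\ln\frac{yW^2}{\mu^2}+\frac32\Big)+2T_R\,\hat g(y)\Big(\ln\frac{yW^2}{\mu^2}-1\Big)\Big]+O(\xb\ln^2\xb)\,.
\label{eq:hard}
\end{equation}
The longitudinal coefficient functions vanish linearly at $\xi=0$. The corresponding contribution to $F_L^{\rm coll}/\xb$ is
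\begin{equation}
a\,\xb\ln\frac1{\xb}\,\big[2C_F\,\Sigma'(0)+8T_R\,\hat g'(0)\big]+O(\xb)\,.
\label{eq:hardL}
\end{equation}

\subsection{Total contribution}
\label{sec:total}

We now combine Eqs.~\eqref{eq:matched}, \eqref{eq:noHT}, \eqref{eq:pdf} and~\eqref{eq:hard}. The terms independent of $\xb$ make up the eikonal limit $F_\lambda^{\rm dip}$. The scale $\mu$ cancels between Eqs.~\eqref{eq:pdf} and~\eqref{eq:hard}. Restoring the flavors, with the flavor index of $m$, $\Sigma$ and $f_q$ left implicit, we find
\begin{equation}
\boxed{\begin{aligned}
F_T={}&F_T^{\rm dip}+\xb\,\frac{\alpha_s}{2\pi}\sum_fe_f^2\,\bigg\{C_F\int_0^\infty\frac{dy}{y}\,\Sigma(y)\Big(\ln\frac{yW^2}{m^2}+\frac12\Big)\\
&+2T_R\int_0^\infty\frac{dy}{y^2}\,\big[\mathcal G(y)-\mathcal G(0)\big]\Big(\ln\frac{yW^2}{m^2}-1\Big)\\
&+\int d^2\rt\;m^2\big[K_0^2(mr)+K_1^2(mr)\big]\im\big[\Omega_q(r)-\Omega_q(0)\big]\bigg\}+{\rm NNEik}\,.
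\end{aligned}}
\label{eq:main}
\end{equation}
All the integrals converge. The braces do not contain $Q^2$. The NEik correction to $\sigma_T$ thus has the form $(C_1\ln W^2+C_0)/W^2$, with $C_0$ and $C_1$ independent of the photon virtuality. The last line is of leading twist, but it contains multiple scattering to all orders.

For $F_L$, the estimates of Section~\ref{sec:matching} can be carried one order further. The range $\nu<\nu_0$ contributes only $O(\xb^2/W^2)$ to $F_L-F_L^{\rm coll}$, and so do the terms with $n\geq3$, up to logarithms. The function $\delta h_L^{(2)}$ is integrable at $s_0=0$, so it gives $\xb^2$ times a function of $Q^2$ alone. The only logarithm at order $\xb^2$ is then that of Eq.~\eqref{eq:hardL}. With $\hat g'(0)=\mathcal G''(0)/2$,
\begin{equation}
\boxed{F_L=F_L^{\rm dip}+\xb^2\ln\frac1{\xb}\;\frac{\alpha_s}{2\pi}\sum_fe_f^2\,\big[2C_F\,\Sigma'(0)+4T_R\,\mathcal G''(0)\big]+O(\xb^2)\,.}
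\label{eq:mainL}
\end{equation}

Finally, $F_\lambda^{\rm coll}$ need not be expanded. The eikonal term of Eq.~\eqref{eq:matched} is fixed by the limit $\xb\to0$, so that
\begin{equation}
F_\lambda(\xb,Q^2)=F_\lambda^{\rm dip}(Q^2)+F_\lambda^{\rm coll}(\xb,Q^2)-F_\lambda^{\rm coll}(0^+,Q^2)+O\Big(\frac{\xb}{W^2}\Big)\,,
\label{eq:uniform}
\end{equation}
up to logarithms in the error. Since $\xb/W^2=\xb^2/Q^2$, the error is at the same time NNEik and of higher twist. A priori, such an additive matching would leave an error of order $\xb/Q^2$. Equation~\eqref{eq:noHT} shows that this term is absent.

\section{Comparison with solvable cases}
\label{sec:checks}

We test the three terms of Eq.~\eqref{eq:main} separately, for one flavor of unit charge. The reference results use neither the shockwave expansion nor the OPE.

\subsection{Dilute quark background}

At order $g_s^2\overline\Psi\Psi$ there are no Wilson lines, so $f_q$ does not depend on $r$. For a single quark, with $\Sigma(y)$ peaked at $y=1$, Eq.~\eqref{eq:main} gives
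\begin{equation}
\sigma_T=\frac{2\pi\,\alpha_{\rm em}\,\alpha_sC_F}{W^2}\Big(\ln\frac{W^2}{m^2}+\frac12\Big)\,.
\end{equation}
This is the high-energy limit of the Klein--Nishina cross section \cite{LL}, with $\alpha_{\rm em}^2\to\alpha_{\rm em}\alpha_sC_F$. In our derivation the constant arises as $\frac32-1$, from Eqs.~\eqref{eq:hard} and~\eqref{eq:pdf}.

\subsection{Two-gluon exchange}

Consider a static field $A^-$ with an arbitrary profile in $x^+$, at order $g_s^2$. The cross section is then given exactly by $k_T$ factorization with exact kinematics \cite{CCH,KMS}:
\begin{equation}
\frac{F_\lambda}{\xb}=W^2\int_0^1dz\int\frac{d^2\kt}{\pi}\int d^2\lp\;\omega(y,\lp)\,E_\lambda\,,\qquad
yW^2=Q^2+\lp^2+\frac{(\kt-z\lp)^2+m^2}{z\zb}\,.
\label{eq:kT}
\end{equation}
With $N_1=\kt^2+\Qb^2$ and $N_2=(\kt-\lp)^2+\Qb^2$,
\begin{equation}
E_T=(1-2z\zb)\Big(\frac{\kt}{N_1}-\frac{\kt-\lp}{N_2}\Big)^2+m^2\Big(\frac1{N_1}-\frac1{N_2}\Big)^2,\qquad
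E_L=4Q^2z^2\zb^2\Big(\frac1{N_1}-\frac1{N_2}\Big)^2.
\end{equation}
The spectrum $\omega=aT_R\langle|\tilde A^{-a}(yp_t^-,\lp)|^2\rangle/(4\pi^3)$ satisfies $\int d^2\lp\;\lp^2\omega=aT_R\,\mathcal G(y)$. After the angular average it is even in $y$.

Replacing $\omega(y,\lp)$ by $\omega(0,\lp)$ gives exactly the dipole formula. The difference $\delta\omega$ is $O(y^2)$, so in its contribution we can take $W^2\to\infty$ at fixed $y$. We split the $z$ integral at $z_0$ and $1-z_0$, with $z_0\ll1$ fixed.

For $z_0<z<1-z_0$ one has $\kt^2\simeq z\zb\,yW^2$ and $E_T\simeq(1-2z\zb)\,\lp^2/\kt^4$. The coefficient of $dy\,d^2\lp\,\delta\omega$ is
\begin{equation}
\frac{\lp^2}{y^2}\int_{z_0}^{1-z_0}dz\,\frac{1-2z\zb}{z\zb}\simeq\frac{2\,\lp^2}{y^2}\Big(\ln\frac1{z_0}-1\Big)\,.
\end{equation}
For $z<z_0$ one has $z\simeq(\kt^2+m^2)/(yW^2)$. We may set $\Qb=m$ in $N_1$ and $N_2$, and then $E_T=\lp^2/(N_1N_2)$. Trading $z$ for $y$, the coefficient is
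\begin{equation}
\frac{\lp^2}{y^2}\int\frac{d^2\kt}{\pi}\,\frac{\theta(z_0\,yW^2-\kt^2)}{(\kt-\lp)^2+m^2}\simeq\frac{\lp^2}{y^2}\ln\frac{z_0\,yW^2}{m^2}\,.
\end{equation}
The range $z>1-z_0$ gives the same amount. The sum is independent of $z_0$, and
\begin{equation}
F_T-F_T^{\rm dip}\simeq\xb\,a\,2T_R\int_0^\infty\frac{dy}{y^2}\big[\mathcal G(y)-\mathcal G(0)\big]\Big(\ln\frac{yW^2}{m^2}-1\Big)\,.
\end{equation}
This is Eq.~\eqref{eq:main}, because $G_q$ does not depend on $r$ at this order. The last factor is that of the high-energy Breit--Wheeler cross section \cite{LL}. For this background the NEik integrand of Eq.~\eqref{eq:shock} has no real part, so the example shows directly that Eq.~\eqref{eq:shock} alone misses the correction.

For $\lambda=L$, the angular average of $E_L$ at large $\kt$ is $8Q^2z^2\zb^2\lp^2/\kt^6$. The coefficient of $dy\,d^2\lp\,\delta\omega$ is then $8\xb\lp^2/y^3$ for $y\gg\xb$. Its integral reproduces the gluon term of Eq.~\eqref{eq:mainL}.

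\subsection{Multiple scattering to all orders}

Consider the Gaussian model \cite{MV} for a uniform slab of width $L^+$ and large area $S_\perp$. The fields are delta-correlated in $x^+$, and the eikonal dipole $S$-matrix is $e^{-V(r)}$. We take $V\ge0$ smooth, with $V(0)=0$. Here $\Sigma=\hat g=0$, so only the last line of Eq.~\eqref{eq:main} contributes.

In $G_q$, the contraction of the two field strengths with each other is proportional to $z^+\delta(z^+)$ and vanishes. At different times, each insertion of $ig_s\mathcal F_j$ differentiates one time slice of the dipole with respect to position. The average of the trace in Eq.~\eqref{eq:ops} is therefore $-N_c\,V'^2e^{-V}/(g_sL^+)^2$. The two time integrals give $(L^+)^3/6$. Hence $a\,G_q=i\nu_LN_cS_\perp V'^2e^{-V}/(24\pi^3)$, and Eq.~\eqref{eq:main} predicts
\begin{equation}
F_T-F_T^{\rm dip}\simeq\xb\,\nu_L\,\frac{N_cS_\perp}{24\pi^3}\int d^2\rt\;w_0(r)\,V'(r)^2\,e^{-V(r)}\,.
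\label{eq:MV}
\end{equation}

In this model the cross section is known at finite energy in terms of a two-dimensional Green function \cite{KRT,Zakharov}. Let $\psi$ be the photon wave function, with real components whose squares add up to $w_T/\pi$. Let $\mathsf K=-\nabla_\rt^2+\Qb^2$ and $\kappa=\nu_L/(z\zb W^2)$. The exact result can be written as
\begin{align}
F_T-F_T^{\rm dip}&=Q^2\,\frac{N_cS_\perp}{4\pi^3}\int_0^1dz\,\re M(\kappa)\,,\nn\\
M(\kappa)&=\int_0^1du\,(1-u)\,\big\langle V\psi\big|\,e^{-uV}-e^{-u(V+i\kappa\mathsf K)}\,\big|V\psi\big\rangle\,.
\label{eq:green}
\end{align}
Since $V$ and $\mathsf K$ are positive operators, $M$ is analytic and bounded in the lower half plane. It also satisfies $M(-\kappa^*)=M(\kappa)^*$. At small $\kappa$ one has $M=i\kappa M_1+O(\kappa^2)$, with
\begin{equation}
M_1=\int_0^1dt\,\big\langle(1-e^{-(1-t)V})\psi\big|\mathsf K\big|(1-e^{-tV})\psi\big\rangle=\frac16\int\frac{d^2\rt}{\pi}\,w_T\,V'^2e^{-V}\,.
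\end{equation}
The second equality uses $\langle v_1\psi|\mathsf K|v_2\psi\rangle=\int d^2\rt\,\psi^2\,\nabla v_1\cdot\nabla v_2$. This holds for $v_{1,2}=O(r^2)$, because $\mathsf K\psi=0$ away from the origin.

At fixed $z$, $\re M=O(W^{-4})$. The leading contribution thus comes from the two endpoints, where $\kappa\sim1$ and $\Qb\to m$. Closing the contour in the lower half plane,
\begin{equation}
\int_0^1dz\,\re M\simeq\frac{2\nu_L}{W^2}\int_0^\infty\frac{d\kappa}{\kappa^2}\,\re M=\frac{\nu_L}{W^2}\,{\rm P}\!\!\int_{-\infty}^\infty\frac{d\kappa}{\kappa^2}\,M=\frac{\pi\nu_L}{W^2}\,M_1\Big|_{z=0}\,.
\end{equation}
Since $w_T(0,r)=w_0(r)$, inserting this in Eq.~\eqref{eq:green} gives exactly Eq.~\eqref{eq:MV}.

As an illustration, for $V=Q_s^2r^2/4$ and $m\ll Q_s$ the correction is $\xb\,\nu_LN_cS_\perp Q_s^2/(24\pi^2)$. It is positive, so it reduces shadowing. It is linear in $\xb\nu_L$, the ratio of the target width to the coherence length.

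\section{Summary and outlook}
\label{sec:summary}

We have computed the term of order $\xb$ in the unpolarized DIS structure functions, at one loop in a dense background of finite width. The rapidity and UV divergences found in \cite{ABFF} both signal the failure of the shockwave expansion at short Ioffe times. Matching onto the light-cone OPE removes them and fixes the finite remainder. The cancellation of \cite{Chirilli26a} then eliminates the NEik terms of higher twist. The leading-twist term of $F_T$ survives, and is given by Eq.~\eqref{eq:main}. The structure function $F_L$ has no NEik correction at this order, and its first correction is given by Eq.~\eqref{eq:mainL}.

Two limitations should be kept in mind. First, these are fixed-order results, and logarithms of $\xb$ are not resummed. Equation~\eqref{eq:tail} shows that quantum corrections give the target a power tail in Ioffe time, and Eq.~\eqref{eq:pdf} shows that they give the quark distribution a constant term at small $\xb$. We therefore expect an NEik contribution to $F_L$ at two loops, through $c_L^q$, in line with the discussion in \cite{Chirilli26a}. Second, Eq.~\eqref{eq:main} is derived at fixed $m>0$, and it contains the collinear logarithm of the quark distribution. For light quarks one should use Eq.~\eqref{eq:uniform}, in which this logarithm stays inside the PDF.

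A natural next step is to combine the matching with the double-logarithmic evolution of \cite{Chirilli26b,MSTT}. The same method should also apply to $g_1$ and $F_3$, for which the shockwave terms do not cancel.

\appendix

\section{Useful formulas}
\label{app:formulas}

\paragraph{Gaussian integrals.}
For $\phi=e^{i\lp\cdot\rt}$, the left-hand sides of Eq.~\eqref{eq:bessel} are
\begin{equation}
\int\frac{d^2\kt}{\pi}\,\frac{\{1\,,\ \kt\cdot(\kt-\lp)\}}{(\kt^2+\Qb^2)\big((\kt-\lp)^2+\Qb^2\big)}\,.
\end{equation}
We use Eq.~\eqref{eq:schwinger} and shift $\kt\to\kt+\alpha\lp$. Then
\begin{equation}
\int\frac{d^2\kt}{\pi}\,\{1\,,\ \kt\cdot(\kt-\lp)\}\;e^{-s[\bar\alpha\kt^2+\alpha(\kt-\lp)^2]}=\frac1s\Big\{1\,,\ \frac1s-\alpha\bar\alpha\,\lp^2\Big\}\,e^{-\alpha\bar\alpha s\,\lp^2}\,,
\end{equation}
which gives Eqs.~\eqref{eq:bessel} and~\eqref{eq:smear}.

\paragraph{The coefficients $k_\lambda$.}
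With $\rho\,\partial_\rho\chi=-1/\beta$ and $\partial_\rho\beta=2/\beta$, one has
\begin{equation}
J_1=\int_0^1\frac{dz}{z\zb+\rho}=\frac{2\chi}{\beta}\,,\qquad
J_2=\int_0^1\frac{dz}{(z\zb+\rho)^2}=\frac{2}{\rho\beta^2}+\frac{4\chi}{\beta^3}\,.
\end{equation}
For a constant $\Omega$, Eqs.~\eqref{eq:h1LT} and~\eqref{eq:Delta} give
\begin{align}
k_L&=\int_0^1dz\,\frac{4z\zb^2}{z\zb+\rho}-2=-2\rho J_1\,,\\
k_T&=\int_0^\infty\frac{ds_0}{s_0}\,e^{-Q^2s_0}\Big[\int_0^1\frac{dz}{z}\,(1-2z\zb+m^2s)\,e^{-m^2s}+\ln(m^2s_0e^{\gamma_E})\Big]\,.
\end{align}
Differentiating with respect to $Q^2$ makes the $s_0$ integral elementary:
\begin{equation}
\rho\,\partial_\rho k_T=\frac12\big[(1+2\rho)J_1-2+\rho J_2\big]+\ln\rho\,.
\end{equation}
The function $k_T$ of Eq.~\eqref{eq:kernels} is the solution that vanishes for $Q^2\to\infty$.

\section{Discussion on the overlap of the two expansions}
\label{app:overlap}

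The shockwave expansion and the OPE must agree for $\nu_L\ll\nu\ll1/\xb$. We verify this for the term that cancels the UV divergence. For this purpose we treat
\begin{equation}
\re\big[f_q(0)+f_{\bar q}(0)\big]=C_F\,\Sigma(0)\,,\qquad \re\big[G_q(0)+G_{\bar q}(0)\big]=2T_R\,\hat g(0)
\end{equation}
as arbitrary numbers, without using Eq.~\eqref{eq:crossing}.

On the shockwave side, we subtract from Eq.~\eqref{eq:h1LT} the tail \eqref{eq:B} of the PDF and its antiquark analog. What is left in $\Phi_T$ is
\begin{equation}
\frac a\nu\Big[f_q(0)+f_{\bar q}(0)-\Omega(0)\ln(\mu^2s_0e^{\gamma_E})\Big]\,.
\end{equation}
We take its Fourier transform and apply $-\xb\,\partial/\partial\xb$ at fixed $W^2$, which removes the sensitivity to small $\nu$. The real part of the result is
\begin{equation}
a\big[C_F\,\Sigma(0)\,(\ell+1)+2T_R\,\hat g(0)\,\ell\big]\,.
\label{eq:overlap}
\end{equation}

On the OPE side, let $Y=\ln(1/\xb)$. By Eq.~\eqref{eq:smallxi}, the convolution of $c_T^i$ with a smooth distribution $\phi$ behaves at small $\xb$ as
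\begin{equation}
\phi(0)\Big[\frac{Y^2}{2}+(\ell+b_i)\,Y+p_i\,\ell\Big]+(\text{function of }W^2)\,,\qquad p_i=\int_0^1\frac{d\xi}{\xi}\big[P_i(\xi)-1\big]\,.
\end{equation}
Here $P_i$ is the coefficient of $\ell$ in Eq.~\eqref{eq:coeff}, which gives $p_q=1/2$ and $p_g=-1$. At fixed $W^2$ one has $-\xb\,\partial/\partial\xb=\partial_Y-\partial_\ell$, so the derivative is $\phi(0)\,(\ell+b_i-p_i)$. Since $b_q-p_q=1$ and $b_g-p_g=0$, this agrees with Eq.~\eqref{eq:overlap}, including the constants.

\end{document}
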